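\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Three-Flavor Mixing and CP Violation from Positions Alone:\\
The Hybrid Neutrino Model in Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the hybrid model of Dienes and Hossenfelder, split fermions share a
flavor-blind coupling to one bulk neutrino, and only their positions
distinguish the flavors. Its mass matrix was computed for one extra
dimension, and its mixing was illustrated with two flavors. We compute the
matrix for any number of extra dimensions and show that two suffice for a
realistic three-flavor model. In this case
$M_{\alpha\beta}=m_0(1-e^{-|z_\alpha+z_\beta|^2})/(z_\alpha+z_\beta)$,
where $z_\alpha$ are the complex positions of the lepton doublets. There are
six real parameters, and CP violation arises although the coupling is real.
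We give explicit positions that reproduce all six oscillation parameters,
including the CP phase, within $0.6\sigma$ of either normal-ordering fit of
NuFIT~6.0. We then prove that every configuration which fits the data with
normal ordering and $m_1\le5$~meV places the electron doublet farthest from
the orbifold fixed point and has $2.3~{\rm meV}<m_{\beta\beta}<4.7~{\rm meV}$.
The double-beta amplitude therefore cannot cancel. Under the same
hypotheses, the five-dimensional mass matrix cannot fit the data at all.
\end{abstract}

\maketitle

\section{Introduction and Overview}

The neutrino mass splittings and two of the three mixing angles are now
known to a few percent~\cite{nufit,juno}. A mechanism for lepton flavor must
therefore do more than make large angles plausible. It should reproduce the
measured values with few parameters and constrain the quantities that remain
unmeasured.

Extra dimensions offer two ingredients for such a mechanism. A gauge-singlet
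neutrino can live in the bulk, where its Kaluza-Klein (KK) tower gives mass
to the active neutrinos~\cite{bulk}. The Standard-Model fermions can also be
placed at different points of a thick brane~\cite{split}.

Most constructions use these ingredients together with additional flavor
input. Split-fermion fits employ several localized singlets, whose positions
are further parameters~\cite{splitfits}. Dienes and Sarcevic need only one
bulk neutrino, but give each brane neutrino its own Majorana
mass~\cite{ds}. Becker and P\"as fit the three angles with one bulk neutrino
and a shifted brane, using flavor-dependent Yukawa couplings and a bulk
Majorana mass; their solutions conserve CP and have one massless
neutrino~\cite{bp}.

The hybrid model of Dienes and Hossenfelder~\cite{dh} dispenses with all of
this input. It has one bulk neutrino, one coupling, and no bare masses. Those
authors showed that the KK tower induces large two-flavor mixing even between
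neutrinos which do not overlap. They did not attempt a three-flavor fit. For
more than one extra dimension they estimated the size of the mass matrix and
left its flavor structure open.

In this paper we determine that structure and obtain three results.
\begin{itemize}
\item In any number of extra dimensions, $M_{\alpha\beta}$ is a component of
the Coulomb field that the mirror image of $\nu_\beta$ produces at
$\nu_\alpha$. For two extra dimensions we evaluate the KK sum exactly.
\item The six-dimensional model reproduces both mass splittings, all three
angles, and the CP phase.
\item For normal ordering with $m_1\le5$~meV, the model confines the
double-beta mass $m_{\beta\beta}$ to a narrow interval around one third of
the beta-decay mass $m_\beta$. The same argument excludes the
five-dimensional matrix.
\end{itemize}
We know of no earlier model that fits all six oscillation parameters with a
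single bulk neutrino and with the doublet positions as its only flavor input.

Several of our tools have precedents. Dudas, Grojean, and Vempati studied a
six-dimensional Weyl neutrino coupled to one flavor at a fixed point. They
noted that its complex KK masses violate CP when a bulk Majorana mass is
added~\cite{dgv}. Here no such mass is needed. Two extra dimensions have also
been used to obtain CP violation in the quark sector~\cite{cpgeo}, and the
description of bulk seesaws by propagators is developed in Ref.~\cite{wy}.

\section{Split Fermions in Five Dimensions}
\label{five}

We first recall where the five-dimensional model stands. Let the brane
neutrinos be Gaussians of width $\sigma$ centered at $y_\alpha$. Integrating
out the massive KK modes gives~\cite{dh}
\begin{equation}
M_{\alpha\beta}\propto{\rm Erf}(\tilde y_\alpha+\tilde y_\beta),\qquad
\tilde y_\alpha=\frac{\sqrt\pi\,y_\alpha}{2\sigma}.
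\label{erf}
\end{equation}

Two difficulties arise. The first concerns the bulk zero mode. At weak
coupling it pairs with the symmetric combination of the $n_{\rm f}$ brane
neutrinos and forms a comparatively heavy Dirac state~\cite{dh}. Each flavor
has weight $1/n_{\rm f}$ in that state. For $n_{\rm f}=3$ this gives
$|U_{e3}|^2=1/3$. For $n_{\rm f}=4$, the choice suggested in
Ref.~\cite{dh}, a quarter of each active flavor lies outside the three light
states.

The second difficulty remains even if the zero mode is removed. The
matrix~(\ref{erf}) is real, and its diagonal entries grow in magnitude with
distance from the fixed point. We shall prove in Sec.~\ref{three} that a
hierarchical normal spectrum is then impossible.

A second extra dimension resolves both difficulties. The zero mode can
decouple, as already observed in Ref.~\cite{dh}. Moreover, a Coulomb field in
two dimensions falls with distance and has a direction. The falloff will make
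the electron row of $M$ small, and the direction will supply its phases.

\section{The hybrid framework in six dimensions}
\label{model}

We compactify on a square torus, $y_i\simeq y_i+2\pi R$, and identify
$y\simeq-y$. The bulk contains one six-dimensional Weyl fermion. It consists
of two left-handed two-component fields, an even field $\psi$ and an odd
field $\chi$. The bulk and coupling Lagrangians are
\begin{align}
{\cal L}_{\rm b}&=i\psi^\dagger\bar\sigma^\mu\partial_\mu\psi
+i\chi^\dagger\bar\sigma^\mu\partial_\mu\chi\nonumber\\
&\quad+\left[\chi(\partial_1+i\partial_2)\psi+{\rm h.c.}\right],\nonumber\\
{\cal L}_{\rm c}&=-M_*\sum_{\alpha=e,\mu,\tau}\nu_\alpha(x,y)\,(\psi+\chi)
+{\rm h.c.},
\label{action}
\end{align}
with $M_*$ real. The brane neutrinos have the normalized profiles
\begin{equation}
\nu_\alpha(x,y)=\frac1\sigma\,e^{-\pi|y-y_\alpha|^2/2\sigma^2}\,\nu_\alpha(x),
\end{equation}
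where $\sigma,|y_\alpha|\ll R$.

The remaining assumptions are those of Ref.~\cite{dh}. The $\nu_\alpha$ are
flavor eigenstates, with no bare masses and no direct mixing. The action is
written on the covering space; adding the mirror image of the brane, as the
orbifold requires, only rescales $M_*$.

Let $k$ run over $\mathbb Z^2/R$, and let $k>0$ denote one member of each
nonzero pair $\pm k$. The mode expansions are
\begin{align}
\psi&=\frac1{2\pi R}\Big[\psi_0+\sqrt2\sum_{k>0}\psi_k\cos(k\cdot y)\Big],
\nonumber\\
\chi&=\frac{\sqrt2}{2\pi R}\sum_{k>0}\chi_k\sin(k\cdot y).
\end{align}
Integration over the torus gives the mass terms
\begin{align}
-{\cal L}_{\rm m}&=m\sum_\alpha\nu_\alpha\psi_0
+\sum_{k>0}(k_1+ik_2)\chi_k\psi_k\nonumber\\
&\quad+\sum_{\alpha,\,k>0}\nu_\alpha\,(c^\alpha_k\psi_k+s^\alpha_k\chi_k)
+{\rm h.c.},
\label{massterms}
\end{align}
where $m=M_*\sigma/\pi R$ and
\begin{equation}
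\begin{pmatrix}c^\alpha_k\\ s^\alpha_k\end{pmatrix}
=\sqrt2\,m\,e^{-\sigma^2k^2/2\pi}
\begin{pmatrix}\cos(k\cdot y_\alpha)\\ \sin(k\cdot y_\alpha)\end{pmatrix}.
\end{equation}
Eliminating the massive modes leaves the Majorana matrix
\begin{align}
M_{\alpha\beta}&=-\sum_{k>0}
\frac{c^\alpha_ks^\beta_k+s^\alpha_kc^\beta_k}{k_1+ik_2}\nonumber\\
&=-m^2\sum_{k\ne0}e^{-\sigma^2k^2/\pi}\,
\frac{\sin[k\cdot(y_\alpha+y_\beta)]}{k_1+ik_2}.
\label{sum}
\end{align}
This matrix describes the active neutrinos when $M_*\sigma$ is small and
$m\ll m_1<m_3\ll1/R$. Appendix~A bounds the corrections and gives a choice of
scales for which they are below $10^{-5}$.

We now introduce
\begin{equation}
z_\alpha=\frac{\sqrt\pi}{2\sigma}(y_{\alpha1}+iy_{\alpha2}),\qquad
m_0=\frac{M_*^2\sigma}{\sqrt\pi}.
\end{equation}
The sum~(\ref{sum}) is evaluated exactly in Appendix~B. After the overall
sign is absorbed by $\nu_\alpha\to i\nu_\alpha$, the result is
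\begin{equation}
M_{\alpha\beta}=m_0\,\frac{1-e^{-|z_\alpha+z_\beta|^2}}{z_\alpha+z_\beta},
\label{main}
\end{equation}
up to corrections of relative order $|y_\alpha|^2/R^2$ and $\sigma^2/R^2$.

A common rotation of the $z_\alpha$ changes only the overall phase of $M$.
Thus Eq.~(\ref{main}) has six physical parameters, compared with nine for a
general Majorana matrix. The most general flavor-blind coupling, $a\psi+b\chi$,
adds none, since it merely multiplies Eq.~(\ref{sum}) by $ab$.

If the three positions lie on a line through the fixed point, $M$ is real up
to an overall phase and CP is conserved. Other configurations generically
violate CP. Note also that at large separation the entries fall as a power.
They neither vanish exponentially, as overlaps do, nor saturate, as in
Eq.~(\ref{erf}).

\section{Three flavors}
\label{three}

\subsection{Configurations that fit the data}

The oscillation parameters follow from
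$H=M^\dagger M=U\,{\rm diag}(m_i^2)\,U^\dagger$. Let $h_\alpha$ be the
$2\times2$ principal minor of $H$ obtained by deleting flavor $\alpha$. The
$m_i^2$ are the roots of
\begin{equation}
x^3-({\rm tr}\,H)\,x^2+(h_e+h_\mu+h_\tau)\,x-|\det M|^2=0.
\end{equation}
The moduli of $U$ and the Jarlskog invariant follow from the standard
identities~\cite{ident}
\begin{align}
|U_{\alpha i}|^2&=\frac{m_i^4-({\rm tr}\,H-H_{\alpha\alpha})\,m_i^2+h_\alpha}
{\prod_{j\ne i}(m_i^2-m_j^2)},\nonumber\\
J&=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}
{\Delta m^2_{21}\,\Delta m^2_{31}\,\Delta m^2_{32}}.
\label{ids}
\end{align}
The angles are fixed by $|U_{e3}|$, $|U_{e2}|$, and $|U_{\mu3}|$. Then
$|U_{\mu2}|$ gives $\cos\delta_{\rm CP}$, and $J$ gives
$\sin\delta_{\rm CP}$. We also use
\begin{equation}
m_{\beta\beta}=|M_{ee}|,\qquad
m_\beta^2=H_{ee}=\sum_\alpha|M_{e\alpha}|^2 .
\end{equation}

\begin{table*}
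\caption{Three configurations of the model~(\ref{main}). The first block is
exact input, and the other entries are rounded. Masses and $M$ are in meV,
and all dimensionful quantities derived from them are in the corresponding
powers of meV. Brackets give the NuFIT~6.0 normal-ordering
values~\cite{nufit}, with Super-Kamiokande atmospheric data (column I) and
without them (column II).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & I & II & III\\ \hline
$m_0$ & $43.4$ & $41.2$ & $66.5$\\
$z_e$ & $7.37$ & $6.90$ & $10.9$\\
$z_\mu$ & $-0.363+0.104i$ & $-0.628-0.042i$ & $0.228-1.517i$\\
$z_\tau$ & $0.213+0.529i$ & $0.006+0.990i$ & $0.228+1.517i$\\ \hline
$M_{ee}$ & $2.9444$ & $2.9855$ & $3.0505$\\
$M_{e\mu}$ & $6.1924-0.0919i$ & $6.5686+0.0440i$ & $5.8669+0.7998i$\\
$M_{e\tau}$ & $5.6956-0.3973i$ & $5.8457-0.8380i$ & $5.8669-0.7998i$\\
$M_{\mu\mu}$ & $-24.013-6.880i$ & $-25.961+1.736i$ & $3.221+21.432i$\\
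$M_{\mu\tau}$ & $-5.308-22.399i$ & $-14.422-21.981i$ & $27.379$\\
$M_{\tau\tau}$ & $10.343-25.686i$ & $0.124-20.395i$ & $3.221-21.432i$\\ \hline
$H_{ee}$ & $79.622$ & $86.936$ & $79.425$\\
$H_{\mu\mu}$ & $1192.22$ & $1411.30$ & $1254.39$\\
$H_{\tau\tau}$ & $1329.26$ & $1142.00$ & $1254.39$\\
$H_{e\mu}$ & $-151.17-174.77i$ & $-216.73-127.90i$ & $214.57+147.50i$\\
$H_{e\tau}$ & $55.07-282.55i$ & $-60.43-265.37i$ & $214.57-147.50i$\\
$H_{\mu\tau}$ & $837.33+867.43i$ & $821.13+886.78i$ & $210.17-1182.97i$\\
$h_e,\ h_\mu,\ h_\tau$ & $131215,\ 22968,\ 41532$ & $151080,\ 25207,\ 59363$
 & $129890,\ 31835,\ 31835$\\
$|\det M|$ & $475.5$ & $1347.4$ & $446.1$\\
$m_1^2,\ m_2^2,\ m_3^2$ & $1.174,\ 76.35,\ 2523.6$ & $8.513,\ 83.69,\ 2548.0$
 & $1.043,\ 76.01,\ 2511.1$\\
$|U_{\mu2}|^2$ & $0.4282$ & $0.3813$ & $0.3493$\\
$J$ & $-0.0177$ & $+0.0018$ & $-0.0337$\\ \hline
$\sin^2\theta_{12}$ & $0.308\ [0.308^{+0.012}_{-0.011}]$
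 & $0.307\ [0.307^{+0.012}_{-0.011}]$ & $0.308$\\
$100\sin^2\theta_{13}$ & $2.21\ [2.215^{+0.056}_{-0.058}]$
 & $2.20\ [2.195^{+0.054}_{-0.058}]$ & $2.22$\\
$\sin^2\theta_{23}$ & $0.470\ [0.470^{+0.017}_{-0.013}]$
 & $0.553\ [0.561^{+0.012}_{-0.015}]$ & $1/2$\\
$\delta_{\rm CP}$ (degrees) & $212\ [212^{+26}_{-41}]$
 & $177\ [177^{+19}_{-20}]$ & $270$\\
$\Delta m^2_{21}$ & $75.2\ [74.9\pm1.9]$ & $75.2\ [74.9\pm1.9]$ & $75.0$\\
$\Delta m^2_{31}$ & $2522\ [2513^{+21}_{-19}]$ & $2540\ [2534^{+25}_{-23}]$
 & $2510$\\ \hline
$m_1$ & $1.08$ & $2.92$ & $1.02$\\
$\sum m_i$ & $60.1$ & $62.5$ & $59.9$\\
$m_\beta$ & $8.92$ & $9.32$ & $8.91$\\
$m_{\beta\beta}$ & $2.94$ & $2.99$ & $3.05$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} lists three configurations, with enough intermediate values
to check each by hand. NuFIT~6.0 reports two normal-ordering fits, which lie
in opposite octants of $\theta_{23}$~\cite{nufit}. Configuration~I matches
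all six parameters of one fit within $0.5\sigma$. Configuration~II matches
all six parameters of the other within $0.6\sigma$. Both also agree with the
first JUNO results, $\sin^2\theta_{12}=0.3092\pm0.0087$ and
$\Delta m^2_{21}=(75.0\pm1.2)~{\rm meV}^2$~\cite{juno}.

The overlap of two profiles is $e^{-|z_\alpha-z_\beta|^2}$. In all three
configurations, the overlap of $\nu_e$ with the other flavors and with their
mirror images is below $10^{-16}$. The observed values of $\theta_{12}$ and
$\theta_{13}$ therefore arise entirely through the bulk.

\subsection{The isosceles configuration}

Configuration~III belongs to a family for which the fit reduces to one
equation. Take $z_e>0$ and $z_\mu=\bar z_\tau=re^{i\varphi}$. Then $M_{ee}$
and $M_{\mu\tau}$ are real, $M_{e\tau}=\bar M_{e\mu}$, and
$M_{\tau\tau}=\bar M_{\mu\mu}$. This is the $\mu$--$\tau$ reflection symmetry
of Ref.~\cite{mutau}, realized here as a reflection of the extra dimensions.
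For nonzero angles it implies $\theta_{23}=45^\circ$ and
$\delta_{\rm CP}=\pm90^\circ$. Both $45^\circ$ and $270^\circ$ lie within the
$3\sigma$ ranges of Ref.~\cite{nufit}.

In the basis formed by $\nu_e$, $(\nu_\mu+\nu_\tau)/\sqrt2$, and
$i(\nu_\mu-\nu_\tau)/\sqrt2$, the matrix is real, with eigenvalues
$\lambda_i=\pm m_i$. Write $A=M_{ee}$, $B=|M_{e\mu}|$, $C=|M_{\mu\mu}|$,
$E=M_{\mu\tau}$, $\vartheta=\arg(M_{e\mu}^2/M_{\mu\mu})$, and
$p_i=|U_{ei}|^2$. The $ee$ entries and traces of the real matrix and its
square, together with its determinant, give
\begin{align}
&A=\textstyle\sum p_i\lambda_i,\qquad A^2+2B^2=\sum p_i\lambda_i^2,\nonumber\\
&A+2E=\textstyle\sum\lambda_i,\nonumber\\
&A^2+4B^2+2C^2+2E^2=\textstyle\sum\lambda_i^2,\nonumber\\
&A(E^2-C^2)+2B^2(C\cos\vartheta-E)=\lambda_1\lambda_2\lambda_3 .
\end{align}
We take $\lambda=(-m_1,m_2,m_3)$. The measured splittings and the angles
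$\theta_{12},\theta_{13}$ then determine $A,B,C,E,|\vartheta|$ as functions
of $m_1$.

Now set $\xi=z_\mu/z_e$ and keep the Gaussian term of Eq.~(\ref{main}) only
in $M_{\mu\tau}$. The omitted terms are below $10^{-4}$ at the solution. We
find
\begin{align}
&\frac{4\xi}{(1+\xi)^2}=\frac{B^2}{AC}\,e^{i\vartheta},\qquad
|1+\xi|=\frac{2A}{B},\nonumber\\
&1-e^{-4r^2\cos^2\varphi}=\frac EC\cos\varphi .
\label{invert}
\end{align}
The first relation is a quadratic for $\xi$, whose root with $|\xi|<1$ we
choose. The second is then an equation for $m_1$ alone. The third fixes $r$,
and finally $z_e=r/|\xi|$ and $m_0=2Az_e$.

For the central values in column~I, $|1+\xi|-2A/B$ equals $-0.029$ at
$m_1=0.90$~meV and $+0.001$ at $m_1=1.02$~meV. The root between them gives
configuration~III. The entries in Table~\ref{tab} are evaluated from the full
Eq.~(\ref{main}).

\subsection{A prediction for all hierarchical solutions}

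All three examples have $m_{\beta\beta}\approx m_\beta/3$. We now show that
this is forced. We assume normal ordering with
\begin{align}
&0.275\le\sin^2\theta_{12}\le0.345,\nonumber\\
&0.0202\le\sin^2\theta_{13}\le0.0239,\nonumber\\
&0.430\le\sin^2\theta_{23}\le0.596,\nonumber\\
&69\le\Delta m^2_{21}\le81,\qquad 2450\le\Delta m^2_{31}\le2610,\nonumber\\
&m_1\le5,
\label{box}
\end{align}
where masses are in meV throughout this subsection. All phases and positions
are arbitrary. The oscillation ranges contain both $3\sigma$ regions of
Ref.~\cite{nufit}. The last condition follows, for example, from the
$\Lambda$CDM bound $\sum m_i<64$~meV~\cite{desi}.

\emph{Consequences of the data.} Equation~(\ref{box}) gives $m_2\le10.3$ and
$49.4\le m_3\le51.4$. Since
$m_\beta^2=m_1^2+|U_{e2}|^2\Delta m^2_{21}+|U_{e3}|^2\Delta m^2_{31}$,
we have
\begin{equation}
68<m_\beta^2<115 .
\label{mbeta}
\end{equation}
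We apply the triangle inequality to
$M_{\alpha\alpha}=\sum_i\bar U_{\alpha i}^2m_i$, using
$|U_{\mu3}|^2,|U_{\tau3}|^2\ge0.394$, $|U_{e2}|^2\ge0.268$, and
$|U_{e1}|^2\ge0.639$. For $\alpha=\mu,\tau$ this yields
\begin{align}
|M_{ee}|&\le5+0.345\,(5.3)+0.0239\,(46.4)<8,\label{b1}\\
|M_{\alpha\alpha}|&\ge0.394\,(49.4)-0.606\,(10.3)>13.2,\label{b2}
\end{align}
and
\begin{align}
|M_{\mu\mu}|+|M_{\tau\tau}|&\ge0.976\,(49.4)-0.732\,(10.3)\nonumber\\
&\quad-0.361\,(5)>38.8 .
\label{b3}
\end{align}

\emph{Properties of the kernel.} Define $g(r)=(1-e^{-r^2})/r$ and
$f(r)=g(r)/r$, so that $|M_{\alpha\beta}|=m_0\,g(|z_\alpha+z_\beta|)$. The
function $f$ is decreasing. The derivative of $g$ has the sign of
$1+2r^2-e^{r^2}$. Hence $g$ rises to a single maximum, which is less than
$0.639$ and lies near $r=1.12$, and then falls. We write
$r_\alpha=|z_\alpha|$.

\emph{The electron is not in the middle.} If $r_e$ lay between $r_\mu$ and
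$r_\tau$, the shape of $g$ would give
$|M_{ee}|\ge\min(|M_{\mu\mu}|,|M_{\tau\tau}|)$. This contradicts
Eqs.~(\ref{b1}) and (\ref{b2}).

\emph{The electron is not innermost.} Suppose $r_e\le r_\alpha$. Then both
$|z_e+z_\alpha|$ and $2r_e$ are at most $2r_\alpha$. We multiply
$2r_\alpha\le2|z_e+z_\alpha|+2r_e$ by $m_0f(2r_\alpha)$ and use the
monotonicity of $f$ to obtain
\begin{equation}
|M_{\alpha\alpha}|\le2|M_{e\alpha}|+|M_{ee}| .
\label{key}
\end{equation}
If this held for both $\mu$ and $\tau$, the Cauchy-Schwarz inequality would
give
\begin{equation}
|M_{\mu\mu}|+|M_{\tau\tau}|\le2\sqrt3\,m_\beta<37.2,
\end{equation}
in contradiction with Eq.~(\ref{b3}). We conclude that
$r_e>\max(r_\mu,r_\tau)$.

This step also excludes the five-dimensional matrix~(\ref{erf}) throughout
the region~(\ref{box}). The error function is increasing, so
Eqs.~(\ref{b1}) and (\ref{b2}) force the electron to be innermost. But
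${\rm Erf}(r)/r$ is decreasing, so Eq.~(\ref{key}) holds again and gives the
same contradiction.

\emph{The electron row is Coulombic.} By Eq.~(\ref{b3}), one diagonal entry
exceeds $19.4$ in modulus. Thus $m_0>19.4/0.639>30.3$, and
$g(2r_e)<8/30.3<0.265$. Since $g$ is larger at the smaller radius $2r_\mu$,
the point $2r_e$ lies on its falling side. From $g(3.7)>0.27$ we get
$2r_e>3.7$.

It follows that $r_e=m_0(1-e^{-4r_e^2})/(2|M_{ee}|)>m_0/16.01$. For
$\alpha=\mu,\tau$, the bound $g(r)\le1/r$ gives
\begin{equation}
r_\alpha\le\frac{m_0}{2|M_{\alpha\alpha}|}<\frac{m_0}{26.4}.
\label{ralpha}
\end{equation}
Hence $|z_e+z_\alpha|\ge r_e-r_\alpha>0.7$. On the other hand,
$g(|z_e+z_\alpha|)\le m_\beta/m_0<0.355$, whereas $g>0.356$ on the interval
$[0.7,2.8]$. Therefore $|z_e+z_\alpha|>2.8$, and every Gaussian term in the
electron row is smaller than $4\times10^{-4}$.

\emph{The sum rule.} To this relative accuracy,
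$m_0/|M_{e\alpha}|=|z_e+z_\alpha|$ and $m_0/m_{\beta\beta}=2r_e$. The
triangle inequality and Eq.~(\ref{ralpha}) now give
\begin{equation}
\left|\frac2{|M_{e\alpha}|}-\frac1{m_{\beta\beta}}\right|
\le\frac1{|M_{\alpha\alpha}|},\qquad\alpha=\mu,\tau .
\label{sumrule}
\end{equation}
With $t=m_{\beta\beta}/13.2$, which is less than one, we find
\begin{equation}
1+\frac8{(1+t)^2}\le\frac{m_\beta^2}{m_{\beta\beta}^2}
\le1+\frac8{(1-t)^2}.
\label{ratio}
\end{equation}
The limiting ratio $m_\beta/m_{\beta\beta}=3$ has a simple origin. A distant
electron doublet is twice as far from its own image as from the other two
images, so its row of $M$ is proportional to $(1,2,2)$.

Both resulting bounds on $m_\beta^2$ increase with $m_{\beta\beta}$. At
$m_{\beta\beta}=2.3$ the upper bound is below $67.4$. At
$m_{\beta\beta}=4.7$ the lower bound exceeds $118$. Both values violate
Eq.~(\ref{mbeta}) by much more than the Gaussian correction. Thus
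\begin{equation}
2.3~{\rm meV}<m_{\beta\beta}<4.7~{\rm meV}.
\label{window}
\end{equation}
For a general Majorana matrix, the region~(\ref{box}) allows $m_{\beta\beta}$
to vanish.

\section{Discussion}

We have shown that the hybrid mechanism can account for the full pattern of
neutrino oscillations once the bulk has two extra dimensions. No
flavor-dependent coupling, bare mass, or complex parameter is required. The
fit is not a consequence of parameter counting alone, since the form of the
kernel imposes inequalities such as Eq.~(\ref{key}). These inequalities rule
out the five-dimensional matrix in the region~(\ref{box}), and in six
dimensions they lead to the prediction~(\ref{window}). Establishing
Eq.~(\ref{box}) together with a value of $m_{\beta\beta}$ outside that
interval would exclude the model.

Our analysis has several limits. We have not classified solutions with
inverted ordering or with $m_1>5$~meV, and the cosmological motivation for
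the latter cut depends on the cosmological model. Table~\ref{tab} is matched
to NuFIT~6.0, and we have not refitted it to the most recent
analyses~\cite{recent}. The prediction~(\ref{window}) applies to any updated
values inside Eq.~(\ref{box}), and Eq.~(\ref{invert}) can be solved anew for
such values.

Finally, we have worked at tree level and treated only the neutrino sector.
A complete theory must explain the positions, keep the charged-lepton masses
diagonal in this basis, and cancel the gravitational anomaly of the bulk Weyl
fermion. Table~\ref{tab} shows what such a theory should aim for: two
doublets near the fixed point, and the third about ten widths away.

\appendix

\section*{Appendix A: Accuracy of the reduced mass matrix}

Let $D$ be the matrix of couplings $c^\alpha_k,s^\alpha_k$, and let $M_R$ be
the mass matrix of the massive modes. Then $\|M_R^{-1}\|=R$. With
$\Theta=DM_R^{-1}$, Eq.~(\ref{sum}) reads $M=-\Theta D^T$. The Frobenius norm
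gives
\begin{equation}
\|\Theta\|^2\le\epsilon\equiv3m^2\sum_{k\ne0}\frac{e^{-\sigma^2k^2/\pi}}{k^2}
\simeq\frac6\pi(M_*\sigma)^2\ln\frac R\sigma .
\end{equation}

We first count the light states. Put $e=(1,1,1)^T$, and append to $\Theta$ a
zero row for $\psi_0$. The full mass matrix factorizes as
$T^T{\rm diag}(\widetilde M,M_R)\,T$, where
\begin{equation}
\widetilde M=\begin{pmatrix}M&me\\ me^T&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\ \Theta^T&1\end{pmatrix}.
\end{equation}
Since $\|T^{\pm1}\|\le1+\sqrt\epsilon$, the exact masses equal the singular
values of $\widetilde M$ and $M_R$ within a factor $(1+\sqrt\epsilon)^2$.
Three singular values of $\widetilde M$ lie within $\sqrt3\,m$ of the $m_i$,
and the fourth is at most $\sqrt3\,m$. All those of $M_R$ are at least $1/R$.

Next consider an exact state of mass $0<\lambda<1/R$, with active, zero-mode,
and KK components $(u,u_0,v)$. It satisfies
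\begin{align}
me\,u_0+Dv&=\lambda\bar u,\qquad me^Tu=\lambda\bar u_0,\nonumber\\
D^Tu+M_Rv&=\lambda\bar v .
\end{align}
The last equation gives $v=-\Theta^Tu+\lambda M_R^{-1}\bar v$. Hence
\begin{equation}
|u_0|\le\frac{\sqrt3\,m}\lambda\|u\|,\qquad
\|v\|\le\frac{\sqrt\epsilon}{1-\lambda R}\|u\|,
\end{equation}
and $Dv=Mu+\lambda\Theta\bar v$. The first equation then yields
\begin{equation}
\frac{\|Mu-\lambda\bar u\|}{\lambda\|u\|}
\le\frac{3m^2}{\lambda^2}+\frac\epsilon{1-\lambda R}.
\label{error}
\end{equation}
Thus the active states solve the three-flavor problem with this relative
residual, and their sterile probabilities are of the same order.

For example, take $\sigma^{-1}=100$~TeV and $R^{-1}=100$~eV. The values of
$m_0$ in Table~\ref{tab} require $M_*\approx3$~MeV. Then
$m\approx10^{-6}$~eV and $\epsilon<10^{-13}$. The right side of
Eq.~(\ref{error}) is below $10^{-5}$ for all three active states.

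Light KK modes do not spoil the identification $m_{\beta\beta}=|M_{ee}|$. At
spacelike momentum $p$, each term of Eq.~(\ref{sum}) acquires a factor
$k^2/(k^2+p^2)$. This changes $M_{ee}$ by a relative amount of order
$p^2|y_e|^2|\ln(p|y_e|)|$, which is below $10^{-8}$ for $p\sim100$~MeV.

\section*{Appendix B: The Kaluza-Klein sum}

Set $L=\pi^{3/2}R/\sigma$ and $q=2\sigma k/\sqrt\pi$, so that
$q\in(2\pi/L)\mathbb Z^2$. Equation~(\ref{sum}) becomes
$M_{\alpha\beta}=-m_0K_L(z_\alpha+z_\beta)$, with
\begin{equation}
K_L(w)=\frac{2\pi}{L^2}\sum_{q\ne0}e^{-q^2/4}\,
\frac{\sin(q_1w_1+q_2w_2)}{q_1+iq_2}
\label{KL}
\end{equation}
and $w=w_1+iw_2$. Let $\zeta$ be the Weierstrass zeta function of the lattice
$\Lambda=L\mathbb Z+iL\mathbb Z$. We claim that
\begin{equation}
K_L(w)=\zeta(w)-\frac{\pi\bar w}{L^2}
-\sum_{\omega\in\Lambda}\frac{e^{-|w-\omega|^2}}{w-\omega}.
\label{zeta}
\end{equation}

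The right side is odd. It is smooth, because the poles cancel. It is also
periodic, because $\zeta(w+L)=\zeta(w)+\pi/L$ and
$\zeta(w+iL)=\zeta(w)-i\pi/L$ on the square lattice. Its $\bar w$ derivative
is $\sum_\omega e^{-|w-\omega|^2}-\pi/L^2$. By Poisson summation, this equals
\begin{equation}
\frac\pi{L^2}\sum_{q\ne0}e^{-q^2/4}\cos(q_1w_1+q_2w_2),
\end{equation}
which is the $\bar w$ derivative of Eq.~(\ref{KL}). The difference of the two
sides is therefore entire and doubly periodic, and so is constant. Being odd,
it vanishes.

Using $\zeta(w)=1/w+O(w^3/L^4)$, we obtain for $|w|\ll L$
\begin{equation}
K_L(w)=\frac{1-e^{-|w|^2}}w-\frac{\pi\bar w}{L^2}+O(|w|^3/L^4),
\end{equation}
apart from terms exponentially small in $L^2$. This proves Eq.~(\ref{main}).
For the scales of Appendix~A, $L>10^{12}$.

Finally, consider $d$ extra dimensions with the identification $y\simeq-y$.
The fields $\psi$ and $\chi$ are now multiplets, with bulk term
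$\chi^T\Gamma^i\partial_i\psi$, where
$\Gamma^i\Gamma^{j\dagger}+\Gamma^j\Gamma^{i\dagger}=2\delta^{ij}$. A
flavor-blind coupling has the form $M_*\nu_\alpha(a^T\psi+b^T\chi)$. Since
$(\Gamma\cdot k)^{-1}=\Gamma^\dagger\cdot k/k^2$, the factor $1/(k_1+ik_2)$
in Eq.~(\ref{sum}) is replaced by $n\cdot k/k^2$, with
$n^i=a^T\Gamma^{i\dagger}b$. Also, $m^2=M_*^2(\sigma/\pi R)^d$.

For $R\to\infty$ the sum becomes an integral, and we find
$M_{\alpha\beta}=-M_*^2(2\sigma)^d\,n\cdot{\cal E}(y_\alpha+y_\beta)$, where
\begin{equation}
{\cal E}(Y)=\int\frac{d^dk}{(2\pi)^d}\,e^{-\sigma^2k^2/\pi}\,
\frac{k\sin(k\cdot Y)}{k^2}.
\end{equation}
This field is radial, and its divergence is the unit Gaussian charge density
$(2\sigma)^{-d}e^{-\pi Y^2/4\sigma^2}$. Gauss's law therefore gives
\begin{equation}
M_{\alpha\beta}=-m_0\,(n\cdot w)\,\frac{\gamma(d/2,|w|^2)}{|w|^d},
\end{equation}
where $w=\sqrt\pi(y_\alpha+y_\beta)/2\sigma$ and $\gamma$ is the lower
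incomplete gamma function. The case $d=1$ is Eq.~(\ref{erf}). The case $d=2$,
with $n=(1,-i)$, is Eq.~(\ref{main}) before the sign is absorbed.

\begin{thebibliography}{99}

\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.~P.~Pinheiro, and T.~Schwetz, JHEP {\bf 12}, 216 (2024),
arXiv:2410.05380, Table~1.

\bibitem{juno} JUNO Collaboration, arXiv:2511.14593.

\bibitem{bulk} K.~R.~Dienes, E.~Dudas, and T.~Gherghetta, hep-ph/9811428;
N.~Arkani-Hamed, S.~Dimopoulos, G.~Dvali, and J.~March-Russell,
hep-ph/9811448.

\bibitem{split} N.~Arkani-Hamed and M.~Schmaltz, hep-ph/9903417.

\bibitem{splitfits} G.~Barenboim, G.~C.~Branco, A.~de~Gouv\^ea, and
M.~N.~Rebelo, hep-ph/0104312; J.-M.~Fr\`ere, G.~Moreau, and E.~Nezri,
hep-ph/0309218; S.~Girmohanta, R.~N.~Mohapatra, and R.~Shrock,
arXiv:2011.01237.

\bibitem{ds} K.~R.~Dienes and I.~Sarcevic, hep-ph/0008144.

\bibitem{bp} M.~Becker and H.~P\"as, arXiv:1707.02882.

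\bibitem{dh} K.~R.~Dienes and S.~Hossenfelder, hep-ph/0607112.

\bibitem{dgv} E.~Dudas, C.~Grojean, and S.~K.~Vempati, hep-ph/0511001.

\bibitem{cpgeo} G.~C.~Branco, A.~de~Gouv\^ea, and M.~N.~Rebelo,
hep-ph/0012289; D.~Dooling, D.~A.~Easson, and K.~Kang, hep-ph/0202206.

\bibitem{wy} A.~Watanabe and K.~Yoshioka, arXiv:0910.0677 and
arXiv:1007.1527.

\bibitem{ident} C.~Jarlskog, Phys.\ Rev.\ Lett.\ {\bf 55}, 1039 (1985);
P.~B.~Denton, S.~J.~Parke, T.~Tao, and X.~Zhang, arXiv:1908.03795.

\bibitem{mutau} P.~F.~Harrison and W.~G.~Scott, hep-ph/0210197;
W.~Grimus and L.~Lavoura, hep-ph/0305309.

\bibitem{desi} DESI Collaboration, arXiv:2503.14738.

\bibitem{recent} JUNO Collaboration, arXiv:2609.37895;
NuFit~7.0, arXiv:2612.27390.

\end{thebibliography}

\end{document}
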